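\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the polynomial Roth theorem]{A short proof of the polynomial Roth theorem on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Durcik, Guo and Roos proved that sets of positive density in the reals contain patterns $(x,x+t,x+P(t))$ with a lower bound on $t$, for nonlinear polynomials $P$ vanishing at the origin. We give a short proof that uses no Fourier analysis. Its analytic part consists of two applications of the Cauchy-Schwarz inequality and one integration by parts. The proof also improves the gap constant from $\exp(-\exp(C\varepsilon^{-6}))$ to $\exp(-\exp(C\varepsilon^{-2}))$, where $\varepsilon$ is the density.
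\end{abstract}

\maketitle

\section{Introduction}

For a real polynomial $P$, write $\|P\|$ for the sum of the absolute values of its coefficients. Our purpose is to give a simple proof of the following theorem.

\begin{thm}\label{main-result}
Let $M,N\ge 1$ and $0<\varepsilon\le 1$. Suppose that $P$ is a monic polynomial of degree $d\ge 2$ with $P(0)=0$ and $\|P\|\le M$. Then every measurable set $S\subseteq[0,N]$ with $|S|\ge\varepsilon N$ contains a pattern
\[
x,\ x+t,\ x+P(t)
\]
with $t>\delta N^{1/d}$, where
\begin{equation}\label{eqn:delta}
\delta=\exp(-\exp(C\varepsilon^{-2}))
\end{equation}
and $C>0$ depends only on $M$ and $d$.
\end{thm}

With $\varepsilon^{-6}$ in place of $\varepsilon^{-2}$, this is the main result of Durcik, Guo and Roos \cite[Theorem 1.1]{DGR}. It extends a theorem of Bourgain \cite{Bou}, who treated $P(t)=t^d$. Chen, Guo and Li \cite{CGL} extended it further to patterns involving two polynomials, again with $\varepsilon^{-6}$. Krause, Mirek, Peluse and Wright \cite{KMPW} handled longer progressions and obtained a singly exponential $\delta$, under the additional assumption that $N$ is large in terms of $\varepsilon$.

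Each of these proofs rests on a smoothing inequality, which says that a rapidly oscillating function contributes little to the count of patterns. In \cite{DGR} this inequality is proved at scales where a single monomial dominates $P$. The argument splits into three cases and uses stationary phase, H\"ormander's theorem on oscillatory integral operators and the $\sigma$-uniformity method of Li \cite{Li}. Smoothing inequalities in more general settings were later found by Christ \cite{Chr}, by Christ, Durcik and Roos \cite{CDR}, and by Hsu and Lin \cite{HL}. The simplest earlier argument that we know is due to Durcik and Roos \cite{DR} and concerns the case $P(t)=t^2$, $N=1$. Like \cite{KMPW}, it follows the degree lowering method of Peluse and Prendiville. It establishes control by a third order uniformity norm, and then lowers the order by means of dual functions, the Fourier transform and van der Corput's lemma.\\

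Our proof is organized as follows. Given $P$ and $N$ as in Theorem \ref{main-result}, put
\[
\lambda=N^{\frac1d-1}\quad\text{and}\quad Q(t)=N^{-1}P(N^{\frac1d}t).
\]
Then $0<\lambda\le 1$, and $Q$ is monic of degree $d$ with $Q(0)=0$ and $\|Q\|\le M$. Nothing else about $\lambda$ and $Q$ will be used. For $0<\rho\le 1$ define
\[
\Lambda_\rho(f,g,h)=\int_0^\rho\int_\R f(x)\,g(x+\lambda t)\,h(x+Q(t))\,dx\,dt.
\]

\begin{prop}\label{main-prop}
If $S\subseteq[0,1)$ and $|S|\ge\varepsilon$, then $\Lambda_1(\one_S,\one_S,\one_S)>\delta$, with $\delta$ as in \eqref{eqn:delta}.
\end{prop}

To deduce Theorem \ref{main-result}, apply the proposition to $S'=N^{-1}S\cap[0,1)$. The range $t\le\delta$ contributes at most $\delta$ to the integral, so $x,\,x+\lambda t,\,x+Q(t)\in S'$ for some $x$ and some $t>\delta$. Multiplying by $N$ gives the points $Nx$, $Nx+N^{1/d}t$ and $Nx+P(N^{1/d}t)$ of $S$, as required.

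The proposition will follow from a smoothing inequality for bounded functions, in which oscillation is measured by the size of a primitive.

\begin{lem}\label{main-lemma}
Let $0<\rho,r\le 1$, and let $f,g,h:\R\to[-1,1]$ vanish outside $[0,1]$. Suppose that $|\int_{-\infty}^x h|\le r$ for all $x\in\R$. Then
\begin{equation}\label{eqn:main}
|\Lambda_\rho(f,g,h)|\le C_0\, r^{\frac1{20d}},
\end{equation}
where $C_0>0$ depends only on $M$ and $d$.
\end{lem}

Section \ref{sec:reduction} derives Proposition \ref{main-prop} from this lemma. As in \cite{Bou} and \cite{DGR}, a good scale is selected by the pigeonhole principle. We pigeonhole the measures of a decreasing sequence of sets instead of $L^2$ energies, which shortens the argument and gives the better exponent. Section \ref{sec:jacobian} contains an estimate for a Jacobian determinant, and Section \ref{sec:main} contains the proof of Lemma \ref{main-lemma}.

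The idea of that proof is to remove $f$ and $g$ by the Cauchy-Schwarz inequality. This leaves an integral in four variables of a product of four values of $h$. If $Q$ were linear, the four points at which $h$ is evaluated would satisfy a linear relation. For nonlinear $Q$ they are local coordinates away from a hypersurface. We can therefore move one point while keeping the other three fixed, and the cancellation in that single factor is enough. The nondegeneracy comes from the leading coefficient of $Q$ alone. For this reason no case distinction is needed, and a linear term in $P$ causes no difficulty.

The ingredients of this argument are known from other contexts. The passage to four points is the box norm inequality of Gowers, used as in the study of expanding polynomials over finite fields; see Bukh and Tsimerman \cite{BT} and especially Tao \cite{Tao}. The Jacobian of the resulting four-point map is also central to the work of Raz, Sharir and de Zeeuw \cite{RSZ} on the Elekes-Szab\'o theorem. The regularity of images of measures under nondegenerate polynomial maps is classical, see Ricci and Stein \cite{RS}. Proving it by integration by parts with a regularized determinant is a device from Malliavin calculus, see for instance \cite{BKZ}. Our contribution is the observation that these two steps together give the smoothing needed for Theorem \ref{main-result}.\\

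{\bf Notation.} By $a\lesssim b$ we mean that $a\le Cb$ with $C$ depending only on $M$ and $d$. The indicator function of a set $E$ is $\one_E$ and its Lebesgue measure is $|E|$. Sets and functions are taken to be Borel. This is no restriction, since a measurable set contains a Borel set of the same measure.

\section{Reduction to the smoothing inequality}\label{sec:reduction}

Here we assume Lemma \ref{main-lemma} and prove Proposition \ref{main-prop}. We begin by counting pairs.

\begin{lem}\label{lemma:pairs}
If $A\subseteq[0,1)$ and $0<\rho\le1$, then $\Lambda_\rho(\one_A,\one_A,1)\ge\rho|A|^2/4$.
\end{lem}

\begin{proof}
Divide $[0,1)$ into $n\le 2/(\lambda\rho)$ intervals $I$ of length at most $\lambda\rho$. The substitution $y=x+\lambda t$ and the Cauchy-Schwarz inequality give
\begin{align*}
\Lambda_\rho(\one_A,\one_A,1)&=\frac1\lambda\,\big|\{(x,y)\in A^2: 0\le y-x\le\lambda\rho\}\big|\\
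&\ge\frac1{2\lambda}\sum_I|A\cap I|^2\ge\frac{|A|^2}{2\lambda n}\ge\frac{\rho|A|^2}4.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{main-prop}]
Let $L=\lceil128(C_0+M)\varepsilon^{-3}\rceil$ and define scales by
\[
r_0=L^{-1},\qquad r_{k+1}=r_k^{60d}.
\]
Let $\mathcal D_k$ be the partition of $[0,1)$ into half-open intervals of length $r_k$. These partitions are nested. Call an interval $I\in\bigcup_k\mathcal D_k$ \emph{sparse} if $|S\cap I|<\frac\varepsilon2|I|$. Let $G_k$ be what remains of $[0,1)$ after removing all sparse intervals in $\mathcal D_0,\dots,\mathcal D_k$. Then $G_0\supseteq G_1\supseteq\cdots$, and $G_k$ is a union of intervals of $\mathcal D_k$, none of which is sparse. The maximal sparse intervals are disjoint, so together they cover a part of $S$ of measure at most $\varepsilon/2$. Hence
\[
A=S\cap\bigcap_{k\ge0}G_k\quad\text{satisfies}\quad|A|\ge\frac\varepsilon2.
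\]
Since the sets $G_k\setminus G_{k+1}$ are disjoint, there is an integer $0\le k\le64\varepsilon^{-2}$ with
\[
|G_k\setminus G_{k+1}|\le\frac{\varepsilon^2}{64}.
\]
Fix this $k$ and put $\rho=r_k^2$.

Let $0\le t\le\rho$, so that $|Q(t)|\le Mr_k^2$. Since $G_k$ is a union of at most $r_k^{-1}$ intervals, the set of $x\in G_k$ with $x+Q(t)\notin G_k$ has measure at most $Mr_k\le\varepsilon^2/64$. As $A\subseteq G_k$, it follows that
\[
|\{x\in A:x+Q(t)\notin G_{k+1}\}|\le\frac{\varepsilon^2}{64}+|G_k\setminus G_{k+1}|\le\frac{\varepsilon^2}{32}.
\]
Integrating in $t$ and using Lemma \ref{lemma:pairs}, we obtain
\begin{equation}\label{eqn:mainterm}
\Lambda_\rho(\one_A,\one_A,\one_{G_{k+1}})\ge\frac{\rho\varepsilon^2}{16}-\frac{\rho\varepsilon^2}{32}=\frac{\rho\varepsilon^2}{32}.
\end{equation}

Now write
\[
\one_S=m+h,\quad\text{where}\quad m=\sum_{I\in\mathcal D_{k+1}}\frac{|S\cap I|}{|I|}\one_I\ge\frac\varepsilon2\one_{G_{k+1}}.
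\]
The function $h$ takes values in $[-1,1]$, vanishes outside $[0,1)$ and has integral zero over each $I\in\mathcal D_{k+1}$. Thus $|\int_{-\infty}^xh|\le r_{k+1}$ for all $x$, and Lemma \ref{main-lemma} gives
\[
|\Lambda_\rho(\one_A,\one_A,h)|\le C_0r_k^3\le\frac{\rho\varepsilon^3}{128}.
\]
Together with \eqref{eqn:mainterm} this shows that
\[
\Lambda_1(\one_S,\one_S,\one_S)\ge\Lambda_\rho(\one_A,\one_A,m+h)\ge\frac{\rho\varepsilon^3}{64}-\frac{\rho\varepsilon^3}{128}>r_k^3.
\]
Finally, $\log\log(r_k^{-3})=k\log(60d)+\log(3\log L)\lesssim\varepsilon^{-2}$. So $r_k^3\ge\delta$ if the constant in \eqref{eqn:delta} is large enough.
\end{proof}

\section{Nondegeneracy of the Jacobian}\label{sec:jacobian}

The four points mentioned in the introduction are the following polynomials in $(y,s,t,u)\in\R^4$:
\begin{equation}\label{eqn:phi}
\begin{aligned}
\phi_1&=y-\lambda t+Q(t),&\qquad\phi_2&=y-\lambda t+Q(t+s),\\
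\phi_3&=y-\lambda u+Q(u),&\qquad\phi_4&=y-\lambda u+Q(u+s).
\end{aligned}
\end{equation}
Abbreviate $q_1=Q'(t)$, $q_2=Q'(t+s)$, $q_3=Q'(u)$ and $q_4=Q'(u+s)$. The Jacobian determinant of $(\phi_1,\dots,\phi_4)$ is
\begin{equation}\label{eqn:matrix}
J=\det\begin{pmatrix}
1&0&q_1-\lambda&0\\
1&q_2&q_2-\lambda&0\\
1&0&0&q_3-\lambda\\
1&q_4&0&q_4-\lambda
\end{pmatrix},
\end{equation}
which expands to
\begin{equation}\label{eqn:J}
J=(q_2-q_1)(q_3-\lambda)q_4-(q_4-q_3)(q_1-\lambda)q_2.
\end{equation}
For example, $Q(t)=t^2$ gives $J=4s(u-t)(2s+2t+2u-\lambda)$. We need to know that $J$ is rarely small.

\begin{lem}\label{lemma:jacobian}
With $\theta=\frac1{2d}$ we have $\int_{[0,1]^4}|J|^{-\theta}\le4d^2$.
\end{lem}

\begin{proof}
Let $p(v)=a\prod_{j=1}^n(v-z_j)$ be a polynomial of degree $1\le n\le2d-2$ with complex roots $z_j$. Since $n\theta\le1-\frac1d$, H\"older's inequality yields
\begin{equation}\label{eqn:onevar}
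\int_0^1|p|^{-\theta}\le|a|^{-\theta}\prod_{j=1}^n\Big(\int_0^1|v-\operatorname{Re}z_j|^{-n\theta}\,dv\Big)^{\frac1n}\le2d\,|a|^{-\theta}.
\end{equation}
For fixed $t$, the difference $q_2-q_1$ is a polynomial in $s$ of degree $d-1$ with leading coefficient $d$. In particular it is nonzero for almost every $(s,t)$. For such $(s,t)$, formula \eqref{eqn:J} shows that $J$ is a polynomial in $u$ of degree $2d-2$ with leading coefficient $d^2(q_2-q_1)$, because the second term has degree at most $d-2$ in $u$. Note also that $J$ does not depend on $y$. Applying \eqref{eqn:onevar} first in $u$ and then in $s$, we get
\[
\int_{[0,1]^4}|J|^{-\theta}\le2d\int_0^1\int_0^1|q_2-q_1|^{-\theta}\,ds\,dt\le4d^2.\qedhere
\]
\end{proof}

\section{The smoothing argument}\label{sec:main}

It remains to prove Lemma \ref{main-lemma}. Write $\Lambda=\Lambda_\rho(f,g,h)$ and $H(x)=\int_{-\infty}^xh$. The only properties of $h$ used in the two steps below are
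\[
|h|\le1\quad\text{and}\quad|H|\le r.
\]
Both survive convolution with a non-negative smooth bump function of integral one. Since $|\Lambda_\rho(f,g,h-\tilde h)|\le\|h-\tilde h\|_1$ for every $\tilde h\in L^1$, we may assume that $h$ is smooth. No bound on its derivatives will be needed.

\subsection{Step I: Removing $f$ and $g$.}
By the Cauchy-Schwarz inequality in $x$,
\[
\Lambda^2\le\int_\R\Big(\int_0^\rho g(x+\lambda t)h(x+Q(t))\,dt\Big)^2dx.
\]
Expand the square, calling the smaller of the two variables $t$ and the larger $t+s$. Then replace $x$ by $y=x+\lambda t$. In the notation \eqref{eqn:phi} this gives
\[
\Lambda^2\le2\int_0^1\int_0^\rho g(y)g(y+\lambda s)\Big(\int_0^{\rho-s}h(\phi_1)h(\phi_2)\,dt\Big)\,ds\,dy.
\]
Next apply the Cauchy-Schwarz inequality in $(y,s)$ and expand the square of the inner integral, calling the second copy of its variable $u$. We arrive at
\begin{equation}\label{eqn:box}
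\Lambda^4\le4\int_DF,\quad\text{where}\quad F=h(\phi_1)h(\phi_2)h(\phi_3)h(\phi_4)
\end{equation}
and
\[
D=\{(y,s,t,u)\in[0,1]^4:s+t\le\rho,\ s+u\le\rho\}.
\]
The set $D$ is a convex polytope in the unit cube with seven facets. Hence the surface measure of $\partial D$ is bounded by an absolute constant.

\subsection{Step II: Integration by parts.}
Let $X$ be the vector field on $\R^4$ whose components are the cofactors of the first row of the matrix in \eqref{eqn:matrix}. The rows of that matrix are the gradients of the $\phi_i$, so
\[
X\cdot\nabla\phi_1=J\quad\text{and}\quad X\cdot\nabla\phi_i=0\quad\text{for }i=2,3,4.
\]
By the chain rule, the function $U=H(\phi_1)h(\phi_2)h(\phi_3)h(\phi_4)$ satisfies
\[
X\cdot\nabla U=JF,
\]
and clearly $|U|\le r$. To avoid dividing by $J$, take $0<\eta\le1$ and set $w=J/(J^2+\eta^2)$. Then
\begin{equation}\label{eqn:split}
F=wX\cdot\nabla U+\frac{\eta^2}{J^2+\eta^2}\,F.
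\end{equation}

The function $J$ and the components of $X$ are polynomials whose degrees and coefficients are bounded in terms of $M$ and $d$. Moreover $|w|\le\eta^{-1}$ and $|\nabla w|\le\eta^{-2}|\nabla J|$. Thus $|wX|+|\operatorname{div}(wX)|\lesssim\eta^{-2}$ on $D$. If $\nu$ denotes the outer unit normal to $\partial D$, the divergence theorem gives
\[
\Big|\int_DwX\cdot\nabla U\Big|=\Big|\int_{\partial D}U\,wX\cdot\nu-\int_DU\operatorname{div}(wX)\Big|\lesssim r\eta^{-2}.
\]
The last term in \eqref{eqn:split} is at most $\min(1,\eta^2J^{-2})\le\eta^\theta|J|^{-\theta}$ in absolute value. By Lemma \ref{lemma:jacobian}, its integral over $D$ is at most $4d^2\eta^\theta$. Returning to \eqref{eqn:box}, we conclude that
\[
\Lambda^4\lesssim r\eta^{-2}+\eta^{\frac1{2d}}.
\]
The choice $\eta=r^{2/5}$ gives $\Lambda^4\lesssim r^{\frac1{5d}}$, which is \eqref{eqn:main}. This proves Lemma \ref{main-lemma}, and with it Theorem \ref{main-result}.\qed

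\begin{thebibliography}{99}

\bibitem{BKZ} V. I. Bogachev, E. D. Kosov, G. I. Zelenov, \emph{Fractional smoothness of distributions of polynomials and a fractional analog of the Hardy-Landau-Littlewood inequality}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4401--4432.

\bibitem{Bou} J. Bourgain, \emph{A nonlinear version of Roth's theorem for sets of positive density in the real line}, J. Analyse Math. \textbf{50} (1988), 169--181.

\bibitem{BT} B. Bukh, J. Tsimerman, \emph{Sum-product estimates for rational functions}, Proc. Lond. Math. Soc. \textbf{104} (2012), 1--26.

\bibitem{CGL} X. Chen, J. Guo, X. Li, \emph{Two bipolynomial Roth theorems in $\R$}, J. Funct. Anal. \textbf{281} (2021), 109024.

\bibitem{Chr} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

\bibitem{CDR} M. Christ, P. Durcik, J. Roos, \emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert transform}, Adv. Math. \textbf{390} (2021), 107863.

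\bibitem{DGR} P. Durcik, S. Guo, J. Roos, \emph{A polynomial Roth theorem on the real line}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6973--6993.

\bibitem{DR} P. Durcik, J. Roos, \emph{A new proof of an inequality of Bourgain}, arXiv:2210.01326.

\bibitem{HL} M. Hsu, F. Y.-H. Lin, \emph{Smoothing inequalities for corner-type bilinear averages: geometric characterization and applications}, arXiv:2410.15791.

\bibitem{KMPW} B. Krause, M. Mirek, S. Peluse, J. Wright, \emph{Polynomial progressions in topological fields}, arXiv:2210.00670.

\bibitem{Li} X. Li, \emph{Bilinear Hilbert transforms along curves I: The monomial case}, Anal. PDE \textbf{6} (2013), 197--220.

\bibitem{RSZ} O. E. Raz, M. Sharir, F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: The Elekes-Szab\'o theorem revisited}, Duke Math. J. \textbf{165} (2016), 3517--3566.

\bibitem{RS} F. Ricci, E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals II. Singular kernels supported on submanifolds}, J. Funct. Anal. \textbf{78} (1988), 56--84.

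\bibitem{Tao} T. Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. \textbf{10} (2015), 22--98.

\end{thebibliography}

\end{document}
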